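\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Models of torsors over proper modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth scheme over a Henselian discrete valuation ring of characteristic $0$ and residue characteristic $p\geq 0$. Antei and Emsalem showed that a torsor over the generic fiber of $X$ under an affine algebraic group $G$ acquires, after extension of scalars, a model over some $X'\to X$, in general not proper. We determine all the groups $G$ for which $X'$ can always be chosen proper over $X$. For these groups a blow-up in codimension at least $3$ suffices. If $p=0$ there is no condition on $G$. If $G$ is connected, the condition is that $p$ is not a torsion prime of its reductive quotient, except that for $p=2$ the factors $SO_{2m+1}$ must be disregarded. We also show that if properness is not required, then every pointed torsor has a model after finitely many N\'eron blow-ups, whatever the dimension and the singularities of $X$, and under any prescribed model of $G$.
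\end{abstract}
\maketitle

\textbf{Mathematics Subject Classification. Primary: 14L30, 14L15. Secondary: 20G25.}\\\indent
\textbf{Key words:} torsors, blow-ups, torsion primes, quasi-reductive group schemes.

\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Let $S$ be the spectrum of a discrete valuation ring $R$ of residue characteristic $p$, with generic point $\eta=\Spec K$, and let $X$ be a flat $S$-scheme of finite type. Given an affine algebraic $K$-group $G$ and a $G$-torsor $Y\to X_\eta$, one looks for a flat model of $G$ and a torsor under it which extends $Y$. The first result is Grothendieck's: for $X$ smooth and proper and $G$ constant of order prime to $p$, an extension exists once $R$ is enlarged \cite[Exp.~X]{SGA1}. For later work on finite groups we refer to \cite{Tos,AC,HS,Me}.

Since $Y$ need not extend over $X$ itself, Antei and Emsalem proposed to replace $X$ by another model $X'\to X$ of $X_\eta$. They found such an $X'$ in two cases \cite[Theorems 3.7 and 3.8]{AE}. In the first, $X$ is regular of dimension $2$, $G$ is finite and $Y$ is pointed. In the second, $X$ is smooth, $R$ is Henselian with algebraically closed residue field, $G$ is arbitrary, and scalars may be extended. Versions with N\'eron blow-ups at one point were obtained for curves in \cite{A} and for affine spaces in \cite{AEs}. In Theorem \ref{thmNeron} we remove the restrictions on $X$, $G$ and $R$ from these statements, and we allow the model of $G$ to be prescribed.

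Such a model $X'$ may, however, retain only the integral points of $X$ very close to a given one. Our main purpose is to decide when $X'\to X$ can be taken \emph{proper}, so that no point is lost. Theorem \ref{thmMain} gives the complete list of groups for which this is always possible, after extension of scalars, when $X$ is smooth, $R$ is Henselian and $K$ has characteristic $0$. If $p=0$ the list contains all affine algebraic groups. If $p>0$ there is one condition on the torsion primes of $G^0$ and one on the $p$-part of the component group. For the groups in the list, $X'$ is a blow-up of $X$ in codimension $\geq3$. For every other group we construct a torsor which extends over no proper modification, under no flat model of $G$. Non-smooth models matter here: $PGL_p$ is in the list for $p=2$, and for no other prime $p$. In equal characteristic $p$ we prove existence for smooth groups satisfying a tameness condition, but we do not obtain a classification.

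The closest results known to us for proper modifications use stacks. Bejleri, Inchiostro and Satriano \cite{BIS} extend a torsor under a reductive group to a root stack of a discrete valuation ring when $p$ does not divide the order of the Weyl group. They also announce a parahoric version in higher dimension, due to Bejleri and Jeon. Jeon \cite{J} resolves rational maps to proper tame stacks.

In \S\ref{secVal} we explain how to glue extensions given over valuation rings. In \S\ref{secCons} we use this to construct models. In \S\ref{secObs} we prove the converse. There, characteristic classes force the model of $G$ to be quasi-reductive, so that a theorem of Prasad and Yu applies.

\subsection{Notations and conventions}
We write $\pi$ for a uniformizer, $k$ for the residue field and $s$ for the closed point of $S$. If $R$ is Henselian, $\bar R$ is its integral closure in an algebraic closure $\bar K$, and \emph{extending scalars} means replacing $R$ by its integral closure in a finite extension of $K$.

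Models are flat and of finite type over $S$, and models of group schemes are affine. A \emph{model map} is a morphism of models which is an isomorphism on generic fibers. A $\cG$-model of a $G$-torsor is an fppf torsor extending it, under the model $\cG$ of $G$. Every model $\cG$ embeds in some $GL_{n,S}$, and every representation of $G$ has a $\cG$-stable lattice \cite{Se}. The quotient of $\cG$ by a flat closed subgroup is a separated scheme of finite type, which is affine if the subgroup is normal \cite[4.C, 2.3.1]{An}. Reductive groups have connected fibers.

If $U$ is open in a noetherian scheme $X$, a \emph{$U$-blow-up} is the blow-up of a closed subscheme disjoint from $U$. These are stable under composition and form a cofiltered system. A coherent sheaf which is locally free on $U$ has locally free strict transform on some $U$-blow-up \cite[I, 5.1.4, 5.2.2]{RG}.

\section{A valuative construction}\label{secVal}

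\begin{lemma}\label{lemPatch}
Let $\cG$ be an affine flat $S$-group scheme of finite type. Let $A$ be a local $R$-algebra with residue field $L$, let $V$ be a valuation ring of $L$ containing the image of $R$, and let $A^+\subset A$ be the inverse image of $V$. If the fiber over $L$ of a $\cG$-torsor over $A$ extends to $V$, then the torsor extends to $A^+$.
\end{lemma}
\begin{proof}
Embed $\cG$ in $GL_n$ and put $Q=GL_n/\cG$. Choose a basis of the vector bundle associated with the extension to $V$, and lift it to a basis over $A$. The torsor is then given by a point of $Q(A)$ whose image in $Q(L)$ comes from $Q(V)$. An affine open of $Q$ containing the image of the closed point of $\Spec V$ contains the images of $\Spec V$ and $\Spec A$. Hence our point comes from $Q(A^+)$.
\end{proof}

\begin{notation}\label{notGood}
In the rest of this section $\cG\subset GL_{n,S}$ is a flat closed subgroup such that $Q=GL_n/\cG$ is \emph{affine}. We embed $Q$ as a closed invariant subscheme of a representation $\rho$ of $GL_{n,S}$, free of finite rank. A $\cG$-torsor is then a pair $(E,\sigma)$, where $E$ is a vector bundle of rank $n$ and $\sigma$ is a section of $\rho(E)$ lying in the twist of $Q$. The last condition is closed. So, to extend a torsor from a schematically dense subscheme, it suffices to extend $E$ in such a way that $\sigma$ remains regular.

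Let $V$ be a valuation ring and an $R$-algebra, with fraction field $L$, valuation $v$ and value group $\Gamma$. For $\delta\in\Gamma$ put $t^\delta=\{a\in L: v(a)\geq\delta\}$. Let $(E,\sigma)$ be a torsor over $L$. A $V$-lattice $\Lambda\subset E$ is \emph{good} if $\sigma\in\rho(\Lambda)$. Its \emph{defect} is the least $\epsilon\geq0$ with $\sigma\in t^{-\epsilon}\rho(\Lambda)$. For a basis $e_1,\dots,e_n$ and $\gamma\in\Gamma^n$, put $\Lambda_\gamma=\bigoplus t^{\gamma_i}e_i$. Decomposing $\rho$ into weight spaces, we find that the defect of $\Lambda_\gamma$ is
\begin{equation}\label{eqDefect}
\max\Bigl(0,\ \max_\chi\,(\langle\chi,\gamma\rangle-c_\chi)\Bigr).
\end{equation}
Here $\chi\in\mathbb Z^n$ runs through the weights of $\rho$, and $c_\chi\in\Gamma\cup\{\infty\}$ is the least valuation of a coordinate of $\sigma$ of weight $\chi$.
\end{notation}

Let $U$ be open in a noetherian $S$-scheme $X$. A \emph{valuative point} is a morphism $x:\Spec V\to X$, with $V$ a valuation ring, which sends the generic point into $U$. It lifts uniquely to every $U$-blow-up. The image of the closed point is its \emph{center}. For $\cG=GL_n$ the following statement is the flattening theorem recalled above.

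\begin{proposition}\label{propVal}
Let $P=(E,\sigma)$ be a $\cG$-torsor over $U$. If $P$ has a good lattice at every valuative point, then $P$ extends to a $U$-blow-up of $X$.
\end{proposition}

After a first blow-up we may assume that $U$ is the complement of an effective Cartier divisor. By a \emph{global lattice} in $E$ we mean a vector bundle $\cA$ on some $U$-blow-up which extends $E$. It gives a lattice $\cA_x$ at each valuative point. By flattening, a coherent subsheaf of the direct image of $E$ which equals $E$ on $U$ defines a global lattice, whose value at $x$ is the $V$-module it generates. Thus global lattices are stable under sums and duals, hence under intersections, all computed pointwise.

We call a function $x\mapsto\delta(x)$ \emph{divisorial} if $x\mapsto t^{\delta(x)}$ comes from a global lattice in $\cO_U$. Divisorial functions form a group stable under $\min$ and $\max$, and $t^\delta\cA$ is again a global lattice.

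\begin{lemma}\label{lemGlue}
Given global lattices $\cA$ and $\cB$ in $E$, there is a global lattice $\cC$ which is good at every valuative point where at least one of $\cA$, $\cB$ is good.
\end{lemma}
\begin{proof}
Choose a complete, regular, projective fan in $\mathbb R^n$ such that each weight of $\rho$, and each difference of two coordinates, has constant sign on each cone. It is obtained by subdividing a hyperplane arrangement \cite[Theorem 11.1.9]{CLS}. For each primitive ray generator $\lambda$, let $\varphi_\lambda$ be the function, linear on cones, equal to $1$ at $\lambda$ and to $0$ at the other generators. Since the fan is regular and projective, $\varphi_\lambda$ is a difference of two maxima of integral linear forms. This formula defines $\varphi_\lambda$ on $\Gamma^n$ for any totally ordered abelian group $\Gamma$. For $d\in\Gamma^n$ we have
\[
d=\sum_\lambda\varphi_\lambda(d)\lambda,\qquad \varphi_\lambda(d)\geq0,
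\]
and the $\lambda$ with $\varphi_\lambda(d)>0$ span a cone of the fan. Indeed these are universal statements true in $\mathbb R$, and the theory of nonzero divisible ordered abelian groups is complete.

At a valuative point $x$, choose a basis such that $\cA_x=\Lambda_0$ and $\cB_x=\Lambda_d$ with $d_1\leq\dots\leq d_n$. The $d_i$ are divisorial, because $d_1+\dots+d_r$ is the least valuation of an $r\times r$ minor of a transition matrix. The defect $\epsilon$ of $\cB_x$ is divisorial too, because $t^{-\epsilon}$ is generated by $1$ and the coordinates of $\sigma$. We can therefore define divisorial functions $d'_i$ and a global lattice by
\[
d'=\sum_\lambda\max(\varphi_\lambda(d)-\epsilon,0)\,\lambda,
\qquad
\cC=\sum_{i=1}^n t^{d'_i}\bigl(\cA\cap t^{-d_i}\cB\bigr).
\]
Every $\lambda$ with $\varphi_\lambda(d)>0$ has nondecreasing coordinates, so the same holds for $d'$ and $d-d'$. Hence $\min_i\bigl(d'_i+\max(0,d_j-d_i)\bigr)=d'_j$, which says that $\cC_x=\Lambda_{d'}$.

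If $\cB_x$ is good, then $\epsilon=0$ and $\cC_x=\cB_x$. Suppose that $\cA_x$ is good. By \eqref{eqDefect} we have $c_\chi\geq0$ and $\langle\chi,d\rangle\leq c_\chi+\epsilon$, and we must show $\langle\chi,d'\rangle\leq c_\chi$. We may assume $\langle\chi,d'\rangle>0$. Then some $\lambda$ satisfies $\varphi_\lambda(d)>\epsilon$ and $\langle\chi,\lambda\rangle\geq1$, and $\chi$ is nonnegative on the cone of $d$. So $\langle\chi,d-d'\rangle\geq\epsilon$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propVal}]
We first extend $P$ near the center of a given valuative point $x$, on a suitable blow-up. We may assume that the center is not in $U$. Let $f$ be a local equation of $X\setminus U$ there. Replace $V$ by $V/\bigcap_m f^mV$, and then by its intersection with the residue field of the image $u\in U$ of the new generic point. This changes no center, and now $V[1/f]=k(u)$.

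Put $A=\cO_{U,u}$. Then $A^+$ is the direct limit of the local rings of the $U$-blow-ups at the centers of $x$ (cf.\ \cite[\S2]{Te}). Indeed, an element of $A^+$ is a quotient $a/b$ of functions regular at the center, with $b(u)\neq0$. For large $m$ we have $f^m\in bV$. On the blow-up of $(a,b,f^m)$, the function $b$ divides both $a$ and $f^m$ at the center. So $a/b$ becomes regular and $b$ becomes a nonzero divisor, which gives surjectivity and injectivity. As $A^+[1/f]=A$, Lemma \ref{lemPatch} and a limit argument extend $P$ to an open subset of a $U$-blow-up containing $U$ and the center of $x$.

On each $U$-blow-up, consider the closed set of points lying in no open subset to which $P$ extends. If all these sets were nonempty, their inverse limit would be nonempty, by compactness of the constructible topology. A point of this limit is the system of centers of a valuative point: take a valuation ring dominating the direct limit of the local rings modulo a minimal prime. This contradicts what we have just proved.

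So some $U$-blow-up is covered by finitely many open subsets to which $P$ extends. Extending the corresponding vector bundles coherently and flattening, we get finitely many global lattices, at least one of which is good at each valuative point. Lemma \ref{lemGlue} yields a global lattice $\cA$ which is good everywhere. On a further blow-up, $1$ and the coordinates of $\sigma$ in $\rho(\cA)$ generate an invertible sheaf. The section $1$ generates it at every valuative point, and every point is a center. Hence $\sigma$ is a regular section of $\rho(\cA)$.
\end{proof}

The next proof uses the argument of Colliot-Th\'el\`ene and Sansuc \cite[6.13]{CS} and its analogue for curves over valuation rings, for which see Guo and Liu \cite{GL}.

\begin{corollary}\label{corSmooth}
Let $X$ be smooth over $S$, and let $P$ be a $\cG$-torsor over an open subset containing $X_\eta$ and the generic points of $X_s$. Then $P$ extends to an open subset $W$ whose complement has codimension $\geq3$, and further to a $W$-blow-up of $X$.
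\end{corollary}
\begin{proof}
The reflexive extension of $E$ is locally free on such a $W$, and $\sigma$ extends to $W$ by normality. It remains to find a good lattice at a valuative point $\Spec V\to X$, with generic point mapping to $u\in W$ and with center outside $W$. We may assume that $V$ has fraction field $k(u)$. The regular ring $\cO_{X,u}$ is dominated by a valuation ring of its fraction field with the same residue field. Let $\tilde V$ be the inverse image of $V$ in it, with maximal ideal $\mathfrak m$. Then $\pi\neq0$ in $\tilde V$, and it suffices to extend $P$ from the inverse image of $W$ to all of $\Spec\tilde V$.

Shrink $X$ around the center so that it is affine and \'etale over $\mathbb A^d_S$, and let $(a_i)\in\tilde V^d$ be the coordinates of our point. Choose a polynomial $q$ over $R$, nonzero modulo $\pi$, which vanishes on the image of $X\setminus W$. Fix $N>\deg q$ and map $\mathbb A^1_{\tilde V}$ to $\mathbb A^d_S$ by $z\mapsto(a_i+z^{N^{i-1}})_i$. The pullback $h\in\tilde V[z]$ of $q$ is nonzero modulo $\mathfrak m$. The smooth curve $\mathbb A^1_{\tilde V}\times_{\mathbb A^d}X$ has a section over $z=0$ given by our point. Let $A$ be its local ring at the closed point of this section. Then $\pi$ is a nonzero divisor in $A$, and $h$ is one in $A/\pi A$. The inverse image of $W$ in $\Spec A$ contains $D(\pi)\cup D(h)$.

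Let $M$ be the dual of the pullback to $A$ of a coherent extension of $E^\vee$. It extends $E$, and it is the kernel of a map $A^a\to A^b$, with image $I$ say. Finitely generated submodules of free $A$-modules are $\tilde V$-flat, hence finitely presented \cite[I, 3.4.6]{RG}. This applies to $I$, and therefore to $M$. As $I$ is $\tilde V$-flat, $M/\mathfrak mM$ embeds in $(A/\mathfrak mA)^a$, so it is free over the discrete valuation ring $A/\mathfrak mA$. By the fiberwise flatness criterion $M$ is free. The section $\sigma$ extends from $D(\pi)\cup D(h)$ to $\rho(M)$. We conclude by restricting to the section.
\end{proof}

\section{Existence of a model}

\subsection{N\'eron blow-ups along a section}
Let $X$ be flat and of finite type over $S$, with a section $x$. Put $X_0=X$, and let $X_{m+1}$ be the N\'eron blow-up \cite[\S3.2]{BLR} of $X_m$ at the closed point of the section, which lifts at each step. Each $X_m$ is faithfully flat over $S$, and is smooth if $X$ is.

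\begin{theorem}\label{thmNeron}
Let $R$ be any discrete valuation ring, $G$ an affine $K$-group scheme of finite type, $\cG$ any model of $G$, and $Y\to X_\eta$ a $G$-torsor. Then $Y$ has a $\cG$-model over $X_m$ for large $m$ if and only if its fiber at $x_\eta$ has a $\cG$-model over $S$. In particular this holds if $Y$ is pointed over $x_\eta$.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Let $\Spec(R\oplus J)$ be an affine neighborhood of $x$, where $J$ is the ideal of the section. Its inverse image in $X_m$ has ring $(R\oplus J)[\pi^{-m}J]$, and the union of these rings is $R\oplus J_K$. So the direct limit of the local rings $\cO_{X_m,x_s}$ is the inverse image $A^+$ of $R$ in $A=\cO_{X_\eta,x_\eta}$. By Lemma \ref{lemPatch} and a limit argument, $Y$ has a $\cG$-model over an open subset of some $X_m$ containing $X_\eta$ and $x_s$. The morphism $X_{m+1}\to X_m$ factors through this open subset.
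\end{proof}

\begin{remark}
One cannot ask for a proper model map here, even for regular curves and tame groups. Take $X=\Spec R[u,w]/(uw-\pi)$ and the $\mu_\ell$-torsor $z^\ell=u$, with $\ell\neq p$ prime. Every model of $\mu_\ell$ is \'etale. A valuation of $\bar K(u)$ with $v(u)/v(\pi)$ irrational in $(0,1)$ has a center on every proper modification, and the torsor is ramified there. This is why we now take $X$ smooth.
\end{remark}

\subsection{Construction of a model}\label{secCons}
From now on $R$ is Henselian and $G$ is a smooth affine $K$-group. Over $\bar K$, let $\bar G$ be the quotient of $G$ by its unipotent radical, $H=\bar G^0$ and $\Pi=\bar G/H$. If $p=2$, let $H_0$ be the product of the normal subgroups of $H$ isomorphic to some $SO_{2m+1}$, $m\geq1$. Otherwise put $H_0=1$. As $H_0$ is adjoint, $H=H_0\times H'$ with $H'$ the centralizer of $H_0$.

Recall that $p$ is a \emph{torsion prime} of a reductive group in the following cases: $p$ divides the order of the fundamental group of the derived group; $p=2$ and some simple factor is not of type $A$ or $C$; $p=3$ and some factor is of type $F_4$, $E_6$, $E_7$ or $E_8$; $p=5$ and some factor is of type $E_8$. By a theorem of Grothendieck \cite[\S1]{Tot}, if $p$ is not a torsion prime of a split reductive group, then every torsor under it over a field is split by a finite extension of degree prime to $p$.

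\begin{definition}
Assume $\operatorname{char}K=0$. We say that $G$ is \emph{mild} if $p=0$, or if the following two conditions hold.
\begin{itemize}
\item[(M1)] $p$ is not a torsion prime of $H'$.
\item[(M2)] $\Pi$ has a normal Sylow $p$-subgroup, and its inverse image $G^1$ in $\bar G$ is generated by $H$ and the center of $G^1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmMain}
Let $R$ be a Henselian discrete valuation ring whose fraction field $K$ has characteristic $0$, and let $G$ be an affine $K$-group scheme of finite type.
\begin{enumerate}
\item Assume that $G$ is mild. Let $X$ be a smooth $S$-scheme of finite type and $Y\to X_\eta$ a $G$-torsor. After extending scalars, $Y$ has a model over the blow-up of $X$ along a closed subscheme supported in $X_s$ and of codimension $\geq3$ in $X$. In particular, if $X$ is a relative curve, $Y$ has a model over $X$ itself.
\item Assume that $G$ is not mild. After extending scalars, there are a smooth quasi-projective $S$-scheme $X$ with geometrically connected generic fiber and a $G$-torsor over $X_\eta$ with the following property. Even after a further extension of scalars, the torsor has no $\cG$-model over $X'$, for any model $\cG$ of $G$ and any proper model map $X'\to X$.
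\end{enumerate}
The conclusion of \textup{(1)} also holds if $K$ has characteristic $p>0$, provided that $G$ is smooth, $p\nmid|\Pi|$ and $p$ is not a torsion prime of $H$.
\end{theorem}

For odd $p$, the group $PGL_n$ is mild exactly when $p\nmid n$. For $p=2$, the groups $PGL_2$ and $O_{2m+1}$ are mild, while $O_2$, $SO_4$ and $G_2$ are not.

Part (1) needs three lemmas. Part (2) is proved in \S\ref{secObs}.

\begin{lemma}\label{lemUnip}
Let $N\subset G$ be a split unipotent normal subgroup and $X$ a flat $S$-scheme of finite type. If $Y/N$ has a model over $X$, so does $Y$.
\end{lemma}
\begin{proof}
Let $P$ be a $\cG_1$-model of $Y/N$, and let $Z$ be the disjoint union of finitely many affine opens covering $P$. The $N$-torsor $Y\to Y/N$ has a section over the affine scheme $Z_\eta$. So $Y$ is given by a cocycle $g\in G((Z\times_XZ)_\eta)$ whose image in $G/N$ lies in $\cG_1(Z\times_XZ)$.

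A faithful representation of $G$ has a $G$-stable filtration on whose graded pieces $N$ acts trivially. Choose $\cG_1$-stable lattices in these pieces and lift their bases. Then $g$ is block triangular, with diagonal blocks invertible over $Z\times_XZ$. After rescaling the blocks of the basis by suitable powers of $\pi$, we have $g\in GL_n(Z\times_XZ)$. By flatness, $g$ is a cocycle with values in the closure of $G$ in this $GL_{n,S}$.
\end{proof}

\begin{lemma}\label{lemR}
Assume that $G^0$ is reductive. After extending scalars, $G$ has a smooth model $\cR$ with $\cR^0$ split reductive and $\cR/\cR^0$ constant equal to $\Pi$. If a model $\cG\subset GL_{n,S}$ of $G$ receives a model map from $\cR$, then $GL_n/\cG$ is affine.
\end{lemma}
\begin{proof}
Fix a pinning of $H$, with Chevalley model $\cR^0$ and center $Z$. The stabilizer of the pinning in $G(\bar K)$ is an extension of $\Pi$ by $Z(\bar K)$, and $Z(\bar K)/Z(\bar R)$ is a $\mathbb Q$-vector space. So the stabilizer contains representatives $n_\gamma$ of the elements of $\Pi$ with $n_1=1$ and $n_\gamma n_{\gamma'}\in Z(\bar R)n_{\gamma\gamma'}$. We take $\cR=\coprod_\gamma\cR^0n_\gamma$.

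By the Cartan decomposition, $\cR(R')$ is a maximal bounded subgroup of $G(K')$ for every finite extension $K'/K$ with valuation ring $R'$. Hence $\cR(\bar R)=\cG(\bar R)$. Since $\cG$ is flat, $\cR\to\cG$ is then surjective. The group $\cR$ is geometrically reductive. So the normal scheme $Q_0=\Spec R[GL_n]^{\cR}$ is of finite type, and its geometric points are the closed orbits \cite[5.3.1, 6.3.3, 9.1.4, 9.7.6]{Al}. All orbits are closed, being cosets of $\cG$. Thus $GL_n/\cG\to Q_0$ is separated, bijective on geometric points, and an isomorphism over $\eta$. By Zariski's main theorem it is an isomorphism.
\end{proof}

\begin{notation}\label{notInfty}
Let $X$ be smooth over $S$, and let $\xi$ be the generic point of a geometrically irreducible component of $X_s$. Put $O=\cO_{X,\xi}$, with fraction field $F$. Let $O_\infty$ be the strict henselization of the local ring of $X_{\bar R}$ at the point over $\xi$, and $F_\infty$ its fraction field. This is a valuation ring with value group $\mathbb Q$, and $F_\infty^\times=\bar K^\times O_\infty^\times$. Every finite extension of $F_\infty$ has degree a power of $p$, and is trivial if $p=0$.
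\end{notation}

The next lemma adapts a familiar device from the theory of buildings, in which a rational fixed point is made into a vertex by a ramified extension (see \cite{BP}, where it is attributed to Serre).

\begin{lemma}\label{lemFix}
Assume that $GL_n/\cG$ is affine. If a $G$-torsor over $F$ has a $\cG$-model over $O_\infty$, then after extending scalars it has one over $O$.
\end{lemma}
\begin{proof}
We use Notation \ref{notGood}. After extending scalars, there is a good lattice over a finite unramified Galois extension $O'$ of the henselization $O^h$. Let $\Delta$ be its group and $F'$ its fraction field. The splittable norms on $E\otimes F'$ form the extended building of $GL_n(F')$ \cite{BT2}. It is a complete CAT(0) space on which $\Delta$ acts by isometries. A basis gives an apartment $\mathbb R^n$, in which $\gamma$ is the norm $\sum a_ie_i\mapsto\min(v(a_i)-\gamma_i)$.

Over a valued extension with value group $\mathbb R$, each norm becomes a lattice and so has a defect. On every apartment the defect is given by \eqref{eqDefect}, so it is a convex Lipschitz function. Its zero set is therefore closed and convex. It is also nonempty and $\Delta$-stable, so it contains a fixed point \cite[3.2.3]{BT1}. All the norms in the facet of this point have the same balls, hence are fixed too. By \eqref{eqDefect}, the zero set meets this facet in a nonempty set defined by rational linear conditions. So it contains a fixed point in $\frac1m\mathbb Z^n$ for some $m$.

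This point gives a $\Delta$-stable good lattice over $O'[\pi^{1/m}]$. It descends to $O^h[\pi^{1/m}]$ by Galois descent. It then descends to $O[\pi^{1/m}]$, since a discrete valuation ring and its henselization have the same lattices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} (1)]
We extend scalars freely. By Lemma \ref{lemUnip} we may assume $G=\bar G$. It suffices to find a model $\cG$, receiving a model map from $\cR$, such that every $G$-torsor over $F_\infty$ has a $\cG$-model over $O_\infty$. Indeed, Lemmas \ref{lemR} and \ref{lemFix} then extend $Y$ over the generic points of $X_s$, hence over a neighborhood of them, and Corollary \ref{corSmooth} applies.

Suppose first that $p=0$, or that $p\nmid|\Pi|$ and $p$ is not a torsion prime of $H$. By Grothendieck's theorem every $G$-torsor over $F_\infty$ is trivial, and we take $\cG=\cR$. This also proves the last sentence of the theorem.

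Now let $\operatorname{char}K=0<p$. Let $C$ be the center of $G^1$. It is diagonalizable, and $G^1=H_0\times H'C$. Let $T'\subset B'$ be the torus and the Borel subgroup of $H'$ given by the pinning.

The Chevalley model of a factor $SO_{2m+1}$ of $H_0$ acts on the lattice $\Lambda_q$ of the form $q=x_0^2+\sum x_iy_i$. It also acts on the dual lattice $\Lambda_q^\sharp$ for the symmetric bilinear form $b$ with $b(x,x)=q(x)$. Hence it acts on
\[
\Lambda_b=\sqrt2\,\Lambda_q+\Lambda_q^\sharp=\langle e_0,\sqrt2e_i,\sqrt2f_i\rangle ,
\]
where $e_0,e_i,f_i$ is the standard basis. (Non-smooth models of this kind were found by Prasad and Yu \cite{PY}.) The form $b$ on $\Lambda_b$ is the sum of $\langle1\rangle$ and $m$ hyperbolic planes, so it has an orthonormal basis once $\sqrt{-1}\in R$. The diagonal matrices in this basis form a subgroup $\mu_2^{2m}\subset SO_{2m+1}$. Let $D$ be the product of these subgroups and of $T'C$. It is a diagonalizable subgroup of $G$.

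Take an $\cR$-stable lattice in a faithful representation of $G/H_0$, and let $\Lambda'$ be the sum of its projections to the weight spaces of $C$. It is still $\cR$-stable, because $H$ centralizes $C$ and the $n_\gamma$ normalize it. The group $\cR$ also acts on the sum of the lattices $\Lambda_b$, through its action by conjugation on the Chevalley model of $H_0$: automorphisms of that model are inner up to a permutation of isomorphic factors. So $\Lambda=\Lambda'\oplus\bigoplus\Lambda_b$ is an $\cR$-stable lattice in a faithful representation of $G$, and it is graded by the characters of $D$. Let $\cG$ be the closure of $G$ in $GL(\Lambda)$. It receives homomorphisms from $\cR$ and from the diagonalizable model $\mathcal D$ of $D$.

Since $F_\infty^\times=\bar K^\times O_\infty^\times$, Kummer theory shows that every $D$-torsor over $F_\infty$ has a $\mathcal D$-model. It remains to check that every $G$-torsor over $F_\infty$ reduces to $D$. It reduces to $G^1$, which is normal of index prime to $p$. For the factor $H_0$ we diagonalize quadratic forms. For the factor $H'C$ we embed $C$ in a torus $C^+$ and form the central product $H^+=(H'C\times C^+)/C$. This is a reductive group with the same derived group and the same flag variety as $H'$. By (M1) and Grothendieck's theorem, $H^+$-torsors over $F_\infty$ are trivial. So the flag variety twisted by an $H'C$-torsor has a rational point. The torsor therefore reduces to $B'C$, and then to its Levi subgroup $T'C$.
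\end{proof}

\subsection{Obstructions to the existence of a model}\label{secObs}
In this subsection $\operatorname{char}K=0<p$, so $R$ is excellent. We use the following part of \cite[Theorem 1.2]{PY}.

\begin{theorem}[Prasad--Yu]\label{thmPY}
Let $\cH$ be a model of a smooth connected affine $K$-group such that $(\cH_{\bar k})^0_{\rm red}$ is reductive. Assume that $p\neq2$, or that $\cH_{\bar K}$ has no normal subgroup isomorphic to any $SO_{2m+1}$, $m\geq1$. Then $\cH$ is a reductive $S$-group scheme.
\end{theorem}

We apply Notation \ref{notInfty} to an affine space of dimension $d\geq3$. Thus $F=K(u_1,\dots,u_d)$, and $O$ is the ring of the Gauss valuation.

\begin{lemma}\label{lemWild}
If $p$ is a torsion prime of a reductive $\bar K$-group $J$, then some $J$-torsor over $\bar K(u_1,u_2,u_3)$ is nontrivial over $F_\infty$, for every $d\geq3$.
\end{lemma}
\begin{proof}
The symbol $(u_1)\cup\dots\cup(u_i)$ is nonzero in $H^i(F_\infty,\mu_p^{\otimes i})$. Indeed, at each finite level $K'/K$ the map of Bloch and Kato \cite[Corollary 1.4.1]{BK} sends it to the nonzero form $d\log u_1\wedge\dots\wedge d\log u_i$ on the residue field.

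A split maximal torus of $J$ surjects onto $J/J^{\rm der}$ on rational points. So nontrivial $J^{\rm der}$-torsors induce nontrivial $J$-torsors, and we may assume $J=J^{\rm sc}/\mu$ with $J^{\rm sc}$ simply connected.

Suppose that $\mu$ contains an element $z$ of order $p$. Let $b\in J^{\rm sc}(\bar K)$ be a lift of finite order of a Coxeter element $w$. As $1-w$ is an isogeny of the maximal torus, $z=[a,b]$ for some $a$ of finite order in this torus. Let $\chi_1,\chi_2$ be the Kummer characters of $u_1,u_2$ modulo a common multiple of the orders of $a$ and $b$. Then $a^{\chi_1}b^{\chi_2}$ is a cocycle in $J$. Its boundary in $H^2(F_\infty,\mu)$ is $z^{\pm\chi_1\cup\chi_2}$. A character of $\mu$ which is nontrivial on $z$ sends it to a nonzero multiple of the Brauer class $(u_1)\cup(u_2)$. So the torsor is nontrivial.

Otherwise $H^1(F_\infty,\mu)=0$, and we may assume $J$ simple and simply connected. For $(J,p)=(G_2,2)$, $(F_4,3)$, $(E_8,5)$ there is a torsor whose Rost invariant in $H^3(-,\mathbb Q/\mathbb Z(2))$ has $p$-component a nonzero multiple of $(u_1)\cup(u_2)\cup(u_3)$. In the first two cases it is given by an octonion algebra and by a first Tits construction \cite[\S\S31, 40]{KMRT}. For the third see \cite[\S\S14--15]{Ga}. The symbol remains nonzero with these coefficients by the Merkurjev--Suslin theorem. The other cases follow, because the standard inclusions $G_2\subset Spin_n$ for $n\geq7$ and $G_2\subset F_4\subset E_6\subset E_7\subset E_8$ have Dynkin index $1$ and so preserve the Rost invariant \cite{GMS}.
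\end{proof}

Assume now that $G=\bar G$, and fix $\cR\subset GL_{n,S}$ as in Lemma \ref{lemR}. Choose $m>n+\dim H$. Let $\mathbb P$ be the projective space of pairs consisting of an $m\times n$ matrix and a vector of length $m$. Let $U\subset\mathbb P$ be the open subset where the matrix has rank $n$ and the vector is nonzero. Its complement has codimension $>m-n$ in each fiber. For the action on the matrix, $U$ is a $GL_n$-torsor over the product of a Grassmannian and $\mathbb P^{m-1}$. Put
\[
B=U/\cR,\qquad \tilde B=U/\cR^0 .
\]
These schemes are smooth and quasi-projective with geometrically connected fibers, and $\tilde B\to B$ is a $\Pi$-torsor. They are the usual finite-dimensional approximations of classifying spaces.

\begin{lemma}\label{lemMerge}
Let $Y_1,\dots,Y_r$ be $G$-torsors over $K(u_1,u_2,u_3)$. For a suitable $d$ there are a smooth quasi-projective model $X$ of $B_\eta$, containing $B$ as an open subscheme, and $S$-morphisms $\Spec O\to X$ which pull back $U_\eta\to B_\eta$ to the torsors $(Y_j)_F$.
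\end{lemma}
\begin{proof}
By Hilbert's Theorem 90, the twist of $U$ by $Y_j$ is open in a projective space. It dominates $B_\eta$. Its generic point gives an embedding $K(B)\subset F$ which induces $(Y_j)_F$.

Let $O_j=O\cap K(B)$. This ring has uniformizer $\pi$. Its residue field lies in $k(u_1,\dots,u_d)$, so it is finitely generated and separable over $k$. It has transcendence degree $\dim B_\eta$, by Abhyankar's inequality applied to $F/K(B)$ and to $K(B)/K$. Lifting a separating transcendence basis shows that $O_j$ is a localization of a smooth $R$-algebra.

Take a projective model containing $B$. Whenever the center of $O_j$ is outside $B$, blow up its closure repeatedly until $O_j$ is a local ring of the model. This process stops, by Zariski's theorem \cite[8.3.26]{Li}. Finally remove the non-smooth locus and the closure of the complement of $B_\eta$ in the generic fiber.
\end{proof}

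The next lemma is the point where properness restricts the model of the group.

\begin{lemma}\label{lemForce}
Let $f:Z\to\tilde B$ be a proper model map with $Z$ normal. Let $\cH$ be a model of $H$ such that $U_\eta\to\tilde B_\eta$ has an $\cH$-model $P$ over $Z$. Then:
\begin{enumerate}
\item $M=(\cH_{\bar k})^0_{\rm red}$ is reductive;
\item an automorphism of $\cH$ which is inner over $\bar k$ is inner over $\bar K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $Z_{\bar k}$ is connected and simply connected. This holds for $U_{\bar k}$ by Zariski--Nagata purity, hence for $\tilde B_{\bar k}$. Let $\Spec A$ be a strict localization of $\tilde B$. The scheme $Z_A$ is normal and connected, and it is isomorphic to the regular scheme $\Spec A$ away from a subset of codimension $\geq2$ in the latter. By purity it is simply connected. By proper base change, the geometric fibers of $f$ are connected and simply connected, and every finite \'etale cover of $Z_{\bar k}$ comes from $\tilde B_{\bar k}$. The claim follows.

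Thus $P_{\bar k}$ reduces to $\cH^0_{\bar k}$, and then to $M$ after pullback by a universal homeomorphism. We take cohomology with coefficients in $\mathbb Q_\ell$, $\ell\neq p$, and ignore Tate twists. Characteristic classes and nearby cycles give ring homomorphisms
\[
H^*(BM)\to H^*(Z_{\bar k})\to H^*(Z_{\bar k},R\Psi\mathbb Q_\ell)\simeq H^*(\tilde B_{\bar k},R\Psi\mathbb Q_\ell)\simeq H^*(\tilde B_{\bar k}).
\]
The first isomorphism holds because $f$ is a proper model map, and the second because $\tilde B$ is smooth. In degrees $\leq2\dim H$, the last ring agrees with the $\cR^0_{\bar k}$-equivariant cohomology of $\mathbb P_{\bar k}$. Restriction to a fixed point of $\mathbb P$, where the matrix is zero, maps this to
\[
I=H^*(B\cR^0_{\bar k})=\operatorname{Sym}(X^*(T)\otimes\mathbb Q_\ell)^W,
\]
where $T$ is the maximal torus and $W$ the Weyl group.

The ring $I$ is polynomial, with generators of degrees $2d_i$ such that $\sum(2d_i-1)=\dim H$. Likewise $H^*(BM)$ is polynomial, with generators of degrees $2d'_j$ such that
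\[
\sum(2d'_j-1)=\dim M/R_u(M)\leq\dim M=\dim H.
\]
All these generators have degree $\leq 2\dim H$. So the maps above, in this range of degrees, extend to a homomorphism of graded rings $\theta:H^*(BM)\to I$.

Let $\tau$ be a representation of $H$, with an $\cH$-stable lattice $\Lambda$ and an $\cR^0$-stable lattice $\Lambda_0$. The vector bundles $P\times^{\cH}\Lambda$ and $f^*(U\times^{\cR^0}\Lambda_0)$ on $Z$ have the same generic fiber. The map from $H^*(Z_{\bar R})$ to the cohomology of the nearby cycles factors through $H^*(Z_{\bar K})$. Therefore
\begin{equation}\label{eqChern}
\theta(c_i(\Lambda_{\bar k}))=c_i(\tau)\qquad(i\leq\dim H),
\end{equation}
where $c_i(\tau)\in I$ is the $i$-th elementary symmetric function of the weights of $\tau$. These classes generate $I$: its part of degree $2i$ is spanned by the sums $\sum_{w\in W}(w\chi)^i$, and $W$-orbit sums of weights are virtual characters.

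So $\theta$ is surjective, and the $d_i$ occur among the $d'_j$, with multiplicity. Hence $\dim H\leq\dim M/R_u(M)$, which proves (1).

If $\alpha$ is an automorphism as in (2), then $\Lambda$ and its twist by $\alpha$ are isomorphic over $\bar k$. By \eqref{eqChern}, $\alpha$ acts trivially on $I$. Modify $\alpha_{\bar K}$ by an inner automorphism so that it preserves $T$. By Galois theory it acts on $X^*(T)$ through $W$, so it is inner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} (2)]
After extending scalars, $G\to\bar G$ has a section. A counterexample for $\bar G$ then induces one for $G$, since a model can be divided by the closure of the unipotent radical. So we assume $G=\bar G$.

Extending scalars again, we define finitely many \emph{test torsors} over $K(u_1,u_2,u_3)$. For each $\gamma\in\Pi$ of $p$-power order, choose a lift of finite order $N$. One exists in the diagonalizable group generated by a semisimple lift. It gives $\mu_N\to G$, and we take the $G$-torsor induced by $z^N=u_1$. If $p$ is a torsion prime of $H'$, we also take the $G$-torsor induced by the $H'$-torsor of Lemma \ref{lemWild}.

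Let $X$ be given by Lemma \ref{lemMerge}. Suppose that, after extending scalars, $U_\eta\to X_\eta$ has a $\cG$-model $P$ over a proper model map $X'\to X$. We show that $G$ is mild. We extend scalars further when convenient, and we take $X'$ normal. By properness, all test torsors have $\cG$-models over $O$. Let $\cH$ and $\cH_0$ be the closures of $H$ and $H_0$ in $\cG$, and let $\Phi=\cG/\cH$. This is a quasi-finite model of $\Pi$.

\emph{Step 1: $\Phi$ is finite.} Put $Z=X'\times_X\tilde B$. It is normal and proper over $\tilde B$, so $Z_s$ is connected. The generic fiber of the $\Phi$-torsor $(P/\cH)_Z$ is a disjoint union of sections, which the action of $\Pi$ on $Z$ permutes transitively. By flatness, the closure $\Sigma$ of one of them meets the special fiber. By Zariski's main theorem $\Sigma\to Z$ is an open immersion. Moreover $\Sigma_s\to Z_s$ is finite, because $\Phi_s$ is finite. So $\Sigma=Z$, and all the sections extend. Comparing them shows that $\Phi(R)=\Pi$. As $R$ is Henselian, $\Phi$ is finite.

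It follows that over a normal flat $S$-scheme, a reduction to $H$ of the generic fiber of a $\cG$-torsor extends to a reduction to $\cH$. In particular Lemma \ref{lemForce} applies to $\cH$.

\emph{Step 2: condition} (M1). By Lemma \ref{lemForce} (1) and Theorem \ref{thmPY}, the model $\cH'=\cH/\cH_0$ of $H'$ is reductive, hence smooth. If $p$ were a torsion prime of $H'$, the torsor of Lemma \ref{lemWild} would have an $\cH'$-model over $O$, by Step 1. It would then be trivial over $F_\infty$, a contradiction.

\emph{Step 3: the Sylow subgroup.} Let $\gamma\in\Pi$ have order $q$, a power of $p$. Its test torsor gives a $\Phi$-torsor over $O$. The generic fiber of this torsor is induced from that of the $\mu_q$-torsor $\Spec O'$, where $O'=O[u_1^{1/q}]$. As $O'$ is a discrete valuation ring and $\Phi$ is finite, the equivariant map between the generic fibers extends to $\Spec O'$. Its cocycle is a morphism $\mu_{q,O'}\to\Phi$ extending $\mu_{q,K}\simeq\langle\gamma\rangle\subset\Pi$. Since $O'\cap K=R$, we obtain a homomorphism $\mu_{q,S}\to\Phi$.

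This homomorphism lands in the identity component $\Phi^0$, which is normal and of $p$-power order. So $\Phi^0(K)$ is a normal Sylow $p$-subgroup of $\Pi$.

We claim that $\Phi^0$ is diagonalizable. We use the following remark.
\begin{itemize}
\item[$(*)$] A central extension of a connected finite diagonalizable $S$-group $\Psi$ by a group $D$ of multiplicative type is commutative. Indeed the commutator is a homomorphism from $\Psi$ to the \'etale group $\underline{\rm Hom}(\Psi,D)$.
\end{itemize}
The image of a diagonalizable group in $\Phi^0$ is closed and diagonalizable \cite[Exp.~IX, 6.8]{SGA3}. Applied to a product of the $\mu_q$ above, this shows that the closure of any abelian subgroup of $\Phi^0(K)$ is diagonalizable. Let $D$ be the closure of the center of this $p$-group. Every cyclic subgroup of $(\Phi^0/D)(K)$ is again the generic image of some $\mu_{q,S}$. By induction on the order, $\Phi^0/D$ is diagonalizable. By $(*)$, $\Phi^0$ is commutative, and the claim follows.

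\emph{Step 4: condition} (M2). Let $\cG^1\subset\cG$ be the inverse image of $\Phi^0$. It is a model of $G^1$. We may assume that $\cG^1(R)\to\Phi^0(R)$ is onto. An element of $\cG^1(R)$ reduces to a point of $\cG^1(\bar k)=\cH(\bar k)$. By Lemma \ref{lemForce} (2), it acts on $H$ by an inner automorphism. Hence $G^1=HC$, where $C$ is the centralizer of $H$ in $G^1$.

By flatness, the conjugation action of $\cG^1/\cH_0$ on the reductive group $\cH'$ factors through the adjoint group of $\cH'$. Its kernel is therefore a central extension of $\Phi^0$ by the center of $\cH'$, and it is commutative by $(*)$. Since $C\cap H_0=1$, the group $C$ embeds in the generic fiber of this kernel. So $C$ is commutative, hence central in $G^1=HC$. This proves (M2), and $G$ is mild.
\end{proof}

\begin{remark}
The scheme $X$ constructed in this proof need not be proper, and its special fiber may be disconnected. We do not know whether the list of groups stays the same if one considers only smooth projective $X$.
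\end{remark}

\end{document}
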